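\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\mM}{\mathcal M}
\newcommand{\mB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\sa}{\mathsf a}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hv}{\hat v}
\newcommand{\hs}{\hat\sigma}
\newcommand{\hm}{\hat\mu}
\newcommand{\hj}{\hat\jmath}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Persistence of the Meissner state in three-dimensional superconductors beyond $H_{c1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

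\begin{document}
\maketitle

\begin{abstract}
Above the first critical field, the density of vortex lines in a three-dimensional superconductor is governed, as the Ginzburg--Landau parameter $\kappa$ tends to infinity, by a nonlocal vector-valued obstacle problem. We locate its vortex-free region when the intensity $h$ of the applied field is large compared with $\ln\kappa$. The sample is an arbitrary smooth body, the induced field is taken into account, and no symmetry is assumed. The vorticity vanishes identically in a belt along the curve where the field is tangent to the surface. The belt has depth of order $(\ln\kappa/h)^{1/2}$ and width of order $(\ln\kappa/h)^{1/3}$, and we find both sharp constants. We also treat shells whose thickness is comparable to this depth. They connect the bulk law with the surface model of Contreras and Lamy, through a transition at which the belt splits in two.
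\end{abstract}

\section{Introduction}\label{s_intro}

Let $\Omega\subset\R^3$ be a smooth bounded domain and $H=\curl A_{ex}$, where $A_{ex}$ is a smooth vector field on $\R^3$. For $\kappa,h>0$, the Ginzburg--Landau energy of the sample $\Omega$ in the applied field $hH$ is
\begin{equation}\label{GL}
G_\kappa(\psi,A)=\int_\Omega\Big(|(\nabla-iA)\psi|^2+\frac{\kappa^2}{2}(1-|\psi|^2)^2\Big)+\int_{\R^3}|\curl A-hH|^2 .
\end{equation}
Vortex lines appear in minimizers at the first critical field $H_{c1}$, which is of order $\ln\kappa$. Suppose that $\beta=\ln\kappa/h$ is fixed and $\kappa\to\infty$. Baldo, Jerrard, Orlandi and Soner \cite{BJOS1,BJOS2} proved that minimizers are then described by the mean field energy
\begin{equation}\label{mf}
E_\beta(v,A)=\int_\Omega|v-A|^2+\beta\,|\curl v|(\Omega)+\int_{\R^3}|\curl A-H|^2 ,
\end{equation}
where $v\in L^2(\Omega;\R^3)$ and $A-A_{ex}\in\dot H^1(\R^3;\R^3)$ is divergence free. See \cite{Chapman} for an earlier formal model. For a minimizer, $j=v-A$ is the supercurrent and $\mu_\beta=\curl v$ is the density of vortex lines. Both are unique, since $E_\beta$ is strictly convex in $(j,\curl A)$. The region where the Meissner state persists is
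\[
SC_\beta=\Omega\setminus\supp\mu_\beta .
\]
The question addressed here is what remains of this region far above $H_{c1}$, that is, for small $\beta$.

The answer is known in two-dimensional reductions, where the mean field problem is a scalar obstacle problem. For an infinite cylinder in a parallel field it follows from the work of Sandier and Serfaty \cite{SS}: a layer of depth of order $\beta^{1/2}$ survives along the whole boundary. For a shell of zero thickness, in the surface model of \cite{CS}, Contreras and Lamy \cite{CL} showed that $SC_\beta$ lies between two neighborhoods, of sizes $C^{-1}\beta^{1/3}$ and $C\beta^{1/3}$, of the curve where $H$ is tangent to the surface. Their theorem is our starting point. A related problem for thin films is studied in \cite{ABG}, and a vortex-free equatorial band on spherical shells is described in the physics literature \cite{Tempere}.

Much less is known in three dimensions. The dual of \eqref{mf} is an obstacle problem with a nonlocal constraint on a vector field \cite{BJOS2}, and no comparison principle is available for it. The value of $H_{c1}$ and the first vortex lines have been studied in detail \cite{ABM,BJOS2,Roman,RSS}; see also \cite{CP} for layered materials. For axially symmetric Bose--Einstein condensates the analogous functional reduces to a scalar total variation problem, analyzed in \cite{AJNO}. We know of no earlier description of $SC_\beta$ at high fields for a three-dimensional superconductor, even for a ball.

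We consider two kinds of samples.
\begin{itemize}
\item[(B)] \emph{Bodies.} $\Omega$ is fixed, $\mM=\partial\Omega$ has inner unit normal $n$, and $H\ne0$ in $\overline\Omega$. Shells of fixed thickness are included.
\item[(S)] \emph{Thin shells.} $\Omega=\{P+tn(P):P\in\mM,\ 0<t<d\}$, where $\mM$ is a fixed smooth closed surface with unit normal $n$, $H\neq0$ on $\mM$, and $d=\Lambda\beta^{1/2}$ with $\Lambda>0$ fixed.
\end{itemize}
In both cases we make the nondegeneracy assumption of \cite{CL}:
\begin{equation}\label{nondeg}
k:=|\nabla_\mM(H\cdot n)|>0\quad\text{on }\Gamma:=\{P\in\mM: H\cdot n=0\}.
\end{equation}
It holds, for instance, for a constant field and a surface of positive curvature. The set $\Gamma$ is a finite union of smooth closed curves. For $p\in\Gamma$, let $\alpha(p)$ be the angle between $H(p)$ and $\Gamma$.

A point $z=P+tn(P)$ close to $\mM$ has \emph{foot} $P$ and \emph{depth} $t$. If $P$ is close to $\Gamma$, we write $p$ for the point of $\Gamma$ nearest to $P$. Given a positive function $\Theta$ on $\Gamma$, we set
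\begin{equation}\label{dw}
\delta(p)=\Big(\frac{\beta}{|H(p)|}\Big)^{1/2},\qquad w(p)=\Big(\frac{3\,\Theta(p)\,\beta}{2k(p)}\Big)^{1/3},
\end{equation}
and define the \emph{belts}
\[
\mB_\beta(\varrho)=\big\{z\in\Omega:\ \dist_\mM(P,\Gamma)<\varrho\,w(p),\quad \dist(z,\partial\Omega)<\varrho\,\delta(p)\big\}.
\]
The \emph{$\eta$-cell} centered at $z$ consists of the points of $\Omega$ whose foot is within $\eta\beta^{1/3}$ of the foot of $z$ and whose depth is within $\eta\beta^{1/2}$ of the depth of $z$. Outside a fixed tubular neighborhood of $\mM$, it is the ball of radius $\eta\beta^{1/2}$.

\begin{theorem}\label{thm_body}
In case {\rm(B)}, assume \eqref{nondeg} and let
\begin{equation}\label{Thetabulk}
\Theta=\frac{2\sqrt2-1}{3}\Big(1-(\sqrt2-1)\cos^2\alpha\Big).
\end{equation}
For every $\eta\in(0,1)$ there is $\beta_0>0$ such that, for $0<\beta<\beta_0$:
\begin{itemize}
\item[(i)] $\mu_\beta$ vanishes identically in $\mB_\beta(1-\eta)$;
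\item[(ii)] every $\eta$-cell centered at a point of $\Omega\setminus\mB_\beta(1)$ meets $\supp\mu_\beta$.
\end{itemize}
\end{theorem}

For the unit ball in a unit constant field, the belt follows the equator, with depth $\beta^{1/2}$ and half-width $((\sqrt2-\frac12)\beta)^{1/3}$. The exponents of the two planar models thus appear together in every solid body. The vortex-free layer of the cylinder, however, survives only near $\Gamma$.

For shells, the relevant parameter is $m(p)=d/(2\delta(p))=\frac12\Lambda|H(p)|^{1/2}$.

\begin{theorem}\label{thm_shell}
In case {\rm(S)}, assume \eqref{nondeg} and $m\neq1$ on $\Gamma$. Then the conclusions of Theorem~\ref{thm_body} hold with
\begin{equation}\label{Thetashell}
\Theta=\begin{cases}
\displaystyle\int_0^1\sqrt{1-m^4(1-u^2)^2}\,du&\text{if }m<1,\\[3mm]
\displaystyle\frac{2\sqrt2-1}{3}\Big(\sin^2\alpha+\frac{\sqrt2\,\cos^2\alpha}{\sqrt2+\tanh(\sqrt2(m-1))}\Big)&\text{if }m>1.
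\end{cases}
\end{equation}
\end{theorem}

For $m<1$ the belt fills the thickness of the shell. For $m>1$ it consists of two pieces, one on each face, and vortex lines run between them.

As in \cite{CL}, the theorems concern the mean field limit. Their meaning for \eqref{GL} is the following.

\begin{cor}\label{cor_GL}
In the setting of either theorem, fix $\beta<\beta_0$. Let $(\psi_\kappa,A_\kappa)$ minimize $G_\kappa$ with $h=\ln\kappa/\beta$. As $\kappa\to\infty$, the normalized vorticity
\[
h^{-1}\curl\big(\operatorname{Im}(\bar\psi_\kappa(\nabla-iA_\kappa)\psi_\kappa)+A_\kappa\big)
\]
converges in the sense of distributions. Its limit is zero in $\mB_\beta(1-\eta)$, and is nonzero in every $\eta$-cell centered outside $\mB_\beta(1)$.
\end{cor}

We do not claim that $\psi_\kappa$ has no zeros at all in the belt. Also, (ii) identifies $SC_\beta$ at the scale of the belt, and does not exclude vortex-free sets thinner than a cell.

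The proof has three parts. First we construct an explicit approximate minimizer near $\Gamma$, together with an approximate solution $\hs$ of the dual problem. A weighted energy estimate, which replaces the comparison principle, shows that the true minimizer is close to it. This gives (ii), but only smallness of $\mu_\beta$ in the belt. The difficulty is that the true dual field $\sigma$ is not unique where there are no vortices, and need not be close to $\hs$ there. In the second part we show that, up to a uniformly small error, $\sigma-\hs$ is the gradient of a function $\varphi$ that vanishes on the surface and is small at the bottom of the belt. In the third part we observe that $\varphi$ increases at a definite rate along any vortex line inside the belt. Since $\dv\mu_\beta=0$, a barrier argument for this scalar function forces $\mu_\beta=0$.

The duality that we use comes from \cite{BJOS2}. The boundary layer in which vortex lines bend to meet the surface at a right angle is known in physics from the work of Mathieu and Simon \cite{MS}. Our regularity estimate adapts Nirenberg's translation method in the variational form of Savar\'e \cite{Savare}.

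Section~\ref{s_obstacle} contains the dual formulation and the energy estimate. Both theorems are proved in Section~\ref{s_small}. Section~\ref{s_interm} describes the passage from surfaces to solid bodies. Corollary~\ref{cor_GL} is proved in Appendix~\ref{a_mf}, and the regularity estimate in Appendix~\ref{a_reg}.

\section{The obstacle problem}\label{s_obstacle}

From now on $(v,A)$ minimizes $E_\beta$, $j=v-A$, $\mu=\mu_\beta$, and
\[
\e=\beta^{1/6}
\]
is small. Constants may depend on $H$, on $\mM$ and on $\Lambda$. All estimates, including those written $o(1)$ as $\beta\to0$, are uniform in the base points that we choose.

\subsection{The dual field}

\begin{lemma}\label{lem_dual}
There is $\sigma\in L^\infty(\Omega;\R^3)$ with $|\sigma|\le1$ such that
\begin{equation}\label{dual0}
2\int_\Omega j\cdot\xi+\beta\int_\Omega\sigma\cdot\curl\xi=0\quad\text{for all }\xi\in L^2(\Omega)\text{ with }\curl\xi\in L^1(\Omega).
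\end{equation}
Moreover $\mu\in L^1(\Omega)$, $\sigma\cdot\mu=|\mu|$ a.e., and
\begin{equation}\label{self}
\|A-A_{ex}\|_{L^\infty(\R^3)}+\|\nabla(A-A_{ex})\|_{L^2(\R^3)}\le C\beta .
\end{equation}
\end{lemma}

\begin{proof}
Comparing $v$ with $v+\tau\xi$ and letting $\tau\to0$ gives $2|\int j\cdot\xi|\le\beta\|\curl\xi\|_{L^1}$. The Hahn--Banach theorem provides $\sigma$. Variation of $A$ and \eqref{dual0} give
\[
-\Delta(A-A_{ex})=j\one_\Omega=-\tfrac\beta2\curl(\sigma\one_\Omega)\quad\text{in }\R^3 .
\]
The kernel of $\curl(-\Delta)^{-1}$ is $O(|z|^{-2})$, and $\nabla\curl(-\Delta)^{-1}$ is bounded on $L^2$. This proves \eqref{self}.

In Appendix~\ref{a_reg} we show, using only minimality and \eqref{self}, that $v\in H^1_{loc}(\Omega)$. As $\mu$ has finite mass, it belongs to $L^1(\Omega)$. Comparison with $(1+\tau)v$ gives $2\int j\cdot v+\beta\int|\mu|=0$. Taking $\xi=v$ in \eqref{dual0}, we get $\int(|\mu|-\sigma\cdot\mu)=0$.
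\end{proof}

\subsection{Basic properties in boundary coordinates}\label{ss_coord}

Fix $p\in\mM$ and an orthonormal basis $e_1,e_2$ of $T_p\mM$ such that $(e_1,e_2,n)$ is positively oriented. If $p\in\Gamma$, we take $e_1$ in the direction of $\nabla_\mM(H\cdot n)$. Let
\[
L=\Big(\frac{\beta}{2|H(p)|}\Big)^{1/2}=\frac{\delta(p)}{\sqrt2},
\]
which is comparable to $\e^3$. The \emph{chart at $p$} is
\[
(y,t)\mapsto P+Lt\,n(P),\qquad P=\exp_p(Ly),\quad y\in\R^2 .
\]
We use it only for $|y|+t\le\e^{-2}$. The sample becomes the slab $\{0<t<D\}$, with $D=\infty$ in case (B) and $D=d/L=2\sqrt2\,m(p)$ in case (S).

We pull back $v,A,j,\sigma$ as $1$-forms, divide the first three by $|H(p)|L^2$ and the last by $L$, and keep their names. In the chart, $\curl$, $\cdot$ and $|\cdot|$ are Euclidean, and $\mu=\curl v$. Let $g$ be the metric of the sample divided by $L^2$. Set $\sa=\sqrt{\det g}\,g^{-1}$ and $|\mu|_g=(g\mu\cdot\mu)^{1/2}$. Then
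\begin{equation}\label{metric}
|g-\mathrm{Id}|\le C(\e^3t+\e^6|y|^2),
\end{equation}
and $v$ minimizes
\begin{equation}\label{local}
\mathcal E(v)=\int\tfrac12\,\sa(v-A)\cdot(v-A)+|\curl v|_g
\end{equation}
under perturbations with compact support in the closed slab. For test fields $\xi$ with such support, Lemma~\ref{lem_dual} becomes
\begin{equation}\label{dual}
\int\sa j\cdot\xi+\sigma\cdot\curl\xi=0,\qquad g^{-1}\sigma\cdot\sigma\le1,\qquad\sigma\cdot\mu=|\mu|_g .
\end{equation}

\begin{lemma}\label{lem_reg}
For the intersection $Q$ of the slab with any unit cube in the chart,
\[
\|j\|_{L^{7/2}(Q)}+\|\mu\|_{L^1(Q)}\le C .
\]
\end{lemma}

The proof is in Appendix~\ref{a_reg}. What matters is that the exponent is larger than $3$.

We write $(u,u_3)$ for the vector with tangential part $u\in\R^2$, and $e_3=(0,0,1)$. It is convenient to set
\[
\la M,N\ra=(M^\perp,N),\qquad (M_1,M_2)^\perp=(-M_2,M_1).
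\]
With this notation,
\begin{equation}\label{curls}
\begin{aligned}
\curl(u,0)&=\la\partial_tu,\ \partial_1u_2-\partial_2u_1\ra,\\
-\curl\la S,s\ra&=(\partial_tS+\nabla_y^\perp s,\ -\dv_yS).
\end{aligned}
\end{equation}

Write the applied field in the chart as $\la M,N\ra$. At the origin it equals $\la b_te,b_n\ra$, where $e\in\R^2$ is a unit vector, $b_t\ge0$, $b_n=H(p)\cdot n(p)/|H(p)|$ and $b_t^2+b_n^2=1$. Up to a gradient, the tangential part of $A_{ex}$ is
\[
\int_0^tM(y,t')\,dt'+e_2\int_0^{y_1}N(y_1',y_2,0)\,dy_1' ,
\]
and its third component is zero. We subtract this gradient from both $A$ and $v$. By \eqref{self}, the rescaled $A-A_{ex}$ is $O(\e^3)$. Taylor expansion then gives, for any $p\in\mM$,
\begin{equation}\label{A0gen}
|A-A_0|\le C\e^3(1+|y|^2+t^2),\qquad A_0=(b_t\,t\,e+b_ny_1e_2,\,0).
\end{equation}
If $p\in\Gamma$, then $N(y,0)=\gamma y_1+O(\e^6|y|^2)$ with $\gamma=k(p)L/|H(p)|$, which is comparable to $\e^3$. In this case we use the more precise estimate
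\begin{equation}\label{A0Gamma}
|A-A_0|\le C\e^3(1+t|y|+t^2)+C\e^6|y|^3,\qquad A_0=(te+\tfrac12\gamma y_1^2e_2,\,0).
\end{equation}

\subsection{A substitute for the comparison principle}

Let $A_0$ be a smooth field. A \emph{comparison pair} $(\hv,\hs)$ consists of two locally Lipschitz fields on the closed slab, such that $|\hs|\le1$ and the tangential part of $\hs$ vanishes on the boundary. We associate with it
\[
\hj=\hv-A_0,\qquad\hm=\curl\hv,\qquad r=\hj+\curl\hs,\qquad G=|\hm|-\hs\cdot\hm\ge0 .
\]
The residual $r$ and the gap $G$ measure the failure of the flat version of \eqref{dual}. We always write
\[
\omega=\sigma-\hs .
\]

\begin{lemma}\label{lem_comp}
For every Lipschitz $\chi\ge0$ with compact support in the closed slab,
\begin{multline}\label{comp}
\int\chi^2\Big(\tfrac12|v-\hv|^2+\tfrac14|\hm||\omega|^2\Big)\le4\int|\nabla\chi|^2|\omega|^2\\
+C\int\chi^2\Big(G+|r|^2+|A-A_0|^2+|g-\mathrm{Id}|\big(|j|^2+|\mu|+|\hm|\big)\Big).
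\end{multline}
\end{lemma}

\begin{proof}
We have $\int\hs\cdot\curl\xi=\int\curl\hs\cdot\xi$ for the test fields in \eqref{dual}. To see this, cut off at distance $\tau$ from the boundary and use that the tangential part of $\hs$ is $O(\tau)$ there. Subtracting from \eqref{dual} gives $\int\omega\cdot\curl\xi=\int F\cdot\xi$, where
\begin{equation}\label{defF}
F=-(v-\hv)+(A-A_0)-(\sa-\mathrm{Id})j-r .
\end{equation}
We choose $\xi=\chi^2(v-\hv)$, so that $\curl\xi=\chi^2(\mu-\hm)+2\chi\nabla\chi\times(v-\hv)$. By Young's inequality, it suffices to prove the pointwise bound
\begin{equation}\label{mono}
\omega\cdot(\mu-\hm)\ge\tfrac14|\hm||\omega|^2-2G-C|g-\mathrm{Id}|(|\mu|+|\hm|).
\end{equation}
First, $\omega\cdot\mu\ge|\mu|_g-|\mu|\ge-C|g-\mathrm{Id}||\mu|$. Next, where $\hm\neq0$, let $\hat\tau=\hm/|\hm|$. Since $|\sigma|^2\le1+C|g-\mathrm{Id}|$ and $|\hs|\le1$,
\[
|\hm|-\sigma\cdot\hm\ge\tfrac12|\hm||\sigma-\hat\tau|^2-C|g-\mathrm{Id}||\hm|,\qquad G\ge\tfrac12|\hm||\hs-\hat\tau|^2 .
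\]
Now \eqref{mono} follows from $-\omega\cdot\hm=(|\hm|-\sigma\cdot\hm)-G$ and $|\omega|^2\le2|\sigma-\hat\tau|^2+2|\hs-\hat\tau|^2$.
\end{proof}

Near the boundary we use the weight
\begin{equation}\label{weight}
\chi=\Big(\exp\Big(-\frac{|y|}{\ell}-\frac{(t-T)_+}{20}\Big)-\e^{10}\Big)_+,\qquad\e^{-1}\le\ell\le\e^{-21/20}.
\end{equation}
Here $T$ is a fixed number in case (B), and $T=D$ in case (S). On the support of $\chi$ we have $|y|\le C\ell|\ln\e|$ and $t\le C|\ln\e|$. Also $\int\chi^2\le C\ell^2$.

\begin{cor}\label{cor_comp}
Suppose that, on $\supp\chi$, $|\hm|\le C$ everywhere and $|\hm|\ge\frac12$ for $T<t<D$. Then
\begin{multline}\label{comp2}
\int\chi^2\big(|v-\hv|^2+|\hm||\omega|^2\big)\\
\le C\int\chi^2\big(G+|r|^2+|A-A_0|^2+\ell^{-2}|\omega|^2\big)+C\e^{1/2}.
\end{multline}
\end{cor}

\begin{proof}
On $\supp\chi$ we have
\[
4|\partial_t\chi|^2\le\tfrac1{50}(\chi^2+\e^{20})\one_{t>T},\qquad|\nabla_y\chi|^2\le2\ell^{-2}(\chi^2+\e^{20}).
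\]
The term $\frac1{50}\chi^2|\omega|^2\one_{t>T}$ is absorbed by the left side of \eqref{comp}. The terms containing $\e^{20}$ are negligible because $\omega$ is bounded. By \eqref{metric} and Lemma~\ref{lem_reg}, the metric term is at most $C\e^3\ell^2|\ln\e|^4\le C\e^{1/2}$.
\end{proof}

\section{The small $\beta$ limit}\label{s_small}

We prove Theorems~\ref{thm_body} and~\ref{thm_shell} together. In Sections~\ref{ss_profile}--\ref{ss_inner} we work in the chart at a point $p\in\Gamma$, with $A_0$ as in \eqref{A0Gamma}. We write $x=y_1$ and $f=e^\perp$. The vector $f$ is the direction of $H(p)$, and $e_2$ is tangent to $\Gamma$. Hence
\[
(f\cdot e_2)^2=\cos^2\alpha,\qquad(e\cdot e_2)^2=\sin^2\alpha .
\]
Either $D=\infty$, or $D$ stays in a compact subset of $(0,\infty)\setminus\{2\sqrt2\}$. We call the case $D<2\sqrt2$ \emph{thin} and the other case \emph{thick}.

\subsection{The profile across the layer}\label{ss_profile}

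For $0<t<D$, define
\[
S_0(t)=\begin{cases}\frac12t(D-t)&\text{(thin)},\\[1mm] 1-\frac12\big(\sqrt2-\min(t,D-t)\big)_+^2&\text{(thick)},\end{cases}
\qquad s_0=\sqrt{1-S_0^2}.
\]
Let $I=\{s_0>0\}$ and $J=(0,D)\setminus I$, so that $S_0''=-\one_I$. The first component of $I$ is $(0,t_0)$, with $t_0=D$ in the thin case and $t_0=\sqrt2$ in the thick case. The function $s_0$ is Lipschitz. It is bounded below in the thin case, and comparable to $\dist(t,J)$ in the thick case. Put $c_0=\int_0^{t_0}s_0\,dt$.

\begin{lemma}\label{lem_profile}
There are bounded Lipschitz functions $Y_e,Y_f$ on $(0,D)$, vanishing at the finite endpoints, and a bounded function $U:(0,D)\to\R^2$ with $U\cdot f$ Lipschitz, such that
\begin{itemize}
\item[(a)] $Y_e'e+Y_f'f+s_0e_2=U$;
\item[(b)] on $I$, $U$ equals a constant vector $U_0$, and $U_0\cdot e_2=\Theta(p)$;
\item[(c)] on $J$, we have $Y_e=0$, $U\cdot e=0$ and $(U\cdot f)'=Y_f$.
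\end{itemize}
Here $\Theta$ is given by \eqref{Thetabulk} or \eqref{Thetashell}.
\end{lemma}

\begin{proof}
On $(0,t_0)$ we set $Y_ee+Y_ff=tU_0-e_2\int_0^ts_0$.

In the thin case, take $U_0=(c_0/D)e_2$, so that $Y_e(D)=Y_f(D)=0$. With $t=D(1+u)/2$ we have $S_0=m^2(1-u^2)$. Hence $c_0/D$ is the first expression in \eqref{Thetashell}.

In the thick case,
\[
c_0=\int_0^{\sqrt2}u\sqrt{1-u^2/4}\,du=\sqrt2\,\frac{2\sqrt2-1}{3}.
\]
Let $\tau=\tanh(D/2-\sqrt2)$, with $\tau=1$ if $D=\infty$, and take
\[
U_0=c_0\Big(\frac{e\cdot e_2}{\sqrt2}\,e+\frac{f\cdot e_2}{\sqrt2+\tau}\,f\Big).
\]
Then $U_0\cdot e_2=\Theta$, $Y_e(\sqrt2)=0$ and $Y_f(\sqrt2)=-\tau\,U_0\cdot f$. Let $E(t)=\cosh(t-D/2)/\cosh(D/2-\sqrt2)$, or $E(t)=\exp(\sqrt2-t)$ if $D=\infty$. On $J$ we set
\[
U=(U_0\cdot f)E\,f,\qquad Y_e=0,\qquad Y_f=(U_0\cdot f)E' .
\]
Properties (a) and (c) hold there because $E''=E$. The functions $U\cdot f$ and $Y_f$ are continuous at $\sqrt2$ because $E(\sqrt2)=1$ and $E'(\sqrt2)=-\tau$. If $D<\infty$, we complete the definition by making $U$ even and $Y_e,Y_f$ odd about $D/2$.
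\end{proof}

\subsection{The comparison pair}\label{ss_pair}

The rescaled half-width of the belt is
\[
W=w(p)/L=(3\Theta/\gamma)^{1/3},
\]
which is comparable to $\e^{-1}$. Define
\[
\lambda(x)=\frac{3x}{2W}-\frac{x^3}{2W^3}\quad\text{for }|x|\le W,\qquad\lambda(x)=\sign x\quad\text{for }|x|>W .
\]
Then $\lambda$ is $C^{1,1}$, $|\lambda'|\le C\e$, $|\lambda''|\le C\e^2$, and
\begin{equation}\label{lambda}
\gamma x+\Theta\lambda''=\gamma x\,\one_{|x|>W}.
\end{equation}
Thus $\lambda$ solves a one-dimensional obstacle problem with obstacles $\pm1$.

The profiles must be modified near $\partial J$. Let $\theta=\e^{1/3}$ and
\begin{gather*}
s_\theta=(s_0-\theta)_+,\qquad Y_\theta=Y_e\min(1,s_\theta/\theta),\\
U_\theta=U+(U_0\cdot e)\Big(1-\frac{\dist(t,I)}{\theta}\Big)_+\one_J\,e,\\
Z(t)=\int_0^t\frac{S_0}{s_0}\one_{s_0>\theta}\,dt',\qquad\nu(x)=\gamma|x|\min\Big(1,\frac{(|x|-W)_+}{\theta W}\Big).
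\end{gather*}
Since $|Y_e|\le Cs_0$, the function $Y_\theta$ is Lipschitz uniformly in $\e$. The function $U_\theta$ is Lipschitz, and
\[
|U_\theta'|+|Z'|\le C/\theta,\qquad|Z|\le C|\ln\e|,\qquad|\nu'Z|\le C\theta\e^2 .
\]
The comparison pair is
\begin{align*}
\hv&=A_0+\big((S_0'+\nu Z)e+\lambda'U_\theta,\ 0\big),\\
\hs&=\frac{\tilde\sigma}{\sqrt{1+(\lambda'Y_f)^2}},\qquad\tilde\sigma=\big\la(S_0+\lambda'Y_\theta)e+\lambda'Y_ff,\ \lambda s_\theta\big\ra .
\end{align*}
The field $\hs$ is Lipschitz uniformly in $\e$, and its tangential part vanishes on the boundary.

To check that $|\hs|\le1$, we need $(S_0+\lambda'Y_\theta)^2+\lambda^2s_\theta^2\le1$. Where $s_0\le\theta$, the left side is $S_0^2$. Elsewhere it is at most
\[
S_0^2+C\e+(s_0-\theta)^2\le1-\theta^2+C\e<1 .
\]
We also record that
\begin{equation}\label{slack}
|\hs|^2\le1-(1-\lambda^2)s_0^2+C\e .
\end{equation}

By \eqref{curls}, $\hm=\la\hat M,\hat N\ra$ with
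\[
\hat M=(\one_J+\nu Z')e+\lambda'U_\theta',\qquad\hat N=\gamma x+\lambda''\,U_\theta\cdot e_2+\nu'Z\,e\cdot e_2 .
\]
Lemma~\ref{lem_profile} and \eqref{lambda} therefore give
\begin{align}
\hm&=0&&\text{for }t\in I,\ |x|<W,\label{mu1}\\
\hm&=\la\nu Z'e,\ \gamma x+O(\theta\e^2)\ra&&\text{for }t\in I,\ |x|>W,\label{mu2}\\
\hm&=\la(1+O(\e/\theta))e+\lambda'Y_ff,\ \gamma x+O(\e^2)\ra&&\text{for }t\in J.\label{mu3}
\end{align}

\begin{prop}\label{prop_main}
For $K\ge1$, let $Q_K=\{|y|<K/\e,\ 0<t<\min(K,D)\}$. Then, for $\e$ small depending on $K$,
\begin{equation}\label{main}
\int_{Q_K}|v-\hv|^2+|\hm||\omega|^2+|\curl\omega|^2\le C_K\,\e^{1/20}.
\end{equation}
\end{prop}

\begin{proof}
We apply Corollary~\ref{cor_comp} with $\ell=\e^{-21/20}$, and with $T=\sqrt2$ if $D=\infty$. On $\supp\chi$ we have $\nu\le\gamma|x|\le C\e^{19/10}$. So $\hm$ is bounded there, and $|\hm|\ge\frac12$ for $t\in J$. We estimate the four terms on the right of \eqref{comp2}.

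\emph{The residual.} The difference $\hs-\tilde\sigma$ has Lipschitz constant $O(\e^2)$. By \eqref{curls},
\[
-\curl\tilde\sigma=\big(S_0'e+\lambda'(Y_\theta'e+Y_f'f+s_\theta e_2),\ O(\e^2)\big).
\]
The set $\mathcal N=\{0<s_0<2\theta\}\cup\{0<\dist(t,I)<\theta\}\subset(0,D)$ has measure $O(\theta)$. By Lemma~\ref{lem_profile}(a),
\[
|Y_\theta'e+Y_f'f+s_\theta e_2-U_\theta|\le C(\theta+\one_{\mathcal N}).
\]
Since $\nu|Z|\le C\e\theta$, we get $|r|\le C\e(\theta+\one_{\mathcal N})$. Hence
\[
\int\chi^2|r|^2\le C\ell^2\e^2\theta\le C\e^{1/5}.
\]

\emph{The gap.} For $t\in J$, $\hs$ is the unit vector in the direction $\la e+\lambda'Y_ff,0\ra$. By \eqref{mu3}, its angle with $\hm$ is $O(\e^2/\theta+\e^{19/10})$. So $G\le C\e^{10/3}$, which contributes at most $C\e$ to $\int\chi^2G$.

For $t\in I$ and $|x|<W$, we have $G=0$.

For $t\in I$ and $W<|x|<(1+\theta)W$, we use $G\le2|\hm|$ and $\int_I|\hm|\,dt\le C\e^2|\ln\e|$. The contribution is at most $C\theta W\ell\,\e^2|\ln\e|\le C\e^{1/5}$.

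It remains to consider $t\in I$ and $|x|>(1+\theta)W$. There $\lambda=\sign x$ and $\hs=\la S_0e,\lambda s_\theta\ra$. Where $s_0>\theta$,
\[
\hm=\frac{\gamma|x|}{s_0}\la S_0e,\lambda s_0\ra+O(\theta\e^2).
\]
As $S_0^2+s_0s_\theta=1-\theta s_0$, this gives $G=\theta\gamma|x|+O(\theta\e^2)$. The set $\{0<s_0\le\theta\}$ has measure $O(\theta)$, and $G\le C\gamma|x|$ on it. The contribution is thus at most $C\ell^2\theta\e^{19/10}=C\e^{2/15}$.

\emph{The potential.} By \eqref{A0Gamma}, $|A-A_0|\le C\e^{19/10}$ on $\supp\chi$. Hence $\int\chi^2|A-A_0|^2\le C\e$.

\emph{The lateral term.} If $t\in J$ or $|x|\ge2W$, then $|\hm|\ge c\e^2$, which is much larger than $\ell^{-2}$. This part of $\ell^{-2}\int\chi^2|\omega|^2$ is absorbed by the left side of \eqref{comp2}. The rest is at most $C\ell^{-2}W\ell\le C\e^{1/20}$.

Since $\chi\ge c_K>0$ on $Q_K$, the first two terms in \eqref{main} are bounded as claimed. The third follows, because $\curl\omega$ is the field $F$ in \eqref{defF}, each of whose terms has been estimated (for $(\sa-\mathrm{Id})j$, use \eqref{metric} and Lemma~\ref{lem_reg}).
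\end{proof}

\subsection{The belt is free of vortices}\label{ss_inner}

We extend $\omega$ and $F$ by zero outside the slab. The identity $\int\omega\cdot\curl\xi=\int F\cdot\xi$ holds for test fields that need not vanish on the boundary. Therefore $\curl\omega=F$ holds across the boundary as well.

Let $t_1=\min(1,D-2\sqrt2)$ in the thick case and $t_1=1$ in the thin case. For $t_0<t<t_0+t_1$, either $t\in J$ or $\omega=0$. Hence \eqref{main} gives
\begin{equation}\label{below}
\int_{|y|<7W}\Big(\int_{t_0}^{t_0+t_1}|\omega|^2\,dt+\int_{-1}^{t_0+t_1}|F|^2\,dt\Big)dy\le C\e^{1/20}.
\end{equation}

\begin{lemma}\label{lem_pot}
Fix $R>1$, and let $|y_0|\le W$. In the cylinder $\mathcal C=\{|y-y_0|<R,\ -1<t<t_0+t_1\}$ we can write
\[
\omega=\nabla\varphi+\rho,\qquad\|\rho\|_{L^\infty(\mathcal C)}=o(1),
\]
where $\varphi$ is $3$-Lipschitz, $\varphi(y,0)=0$, and $\sup_y|\varphi(y,t_0)|=o(1)$.
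\end{lemma}

\begin{proof}
\emph{Step 1: the integral of $\omega_3$ across the layer.} Let $\zeta(t)$ equal $1$ for $t\le t_0$, equal $0$ for $t\ge t_0+t_1$, and be affine in between. Set
\[
\Phi(y)=\int\zeta(t)\,\omega_3(y,t)\,dt .
\]
For $i=1,2$, the expression $\partial_i\omega_3-\partial_t\omega_i$ is a component of $\pm F$. Integration by parts in $t$ gives
\[
|\nabla\Phi|\le C\int|\zeta'||\omega|\,dt+C\int\zeta|F|\,dt .
\]
By \eqref{below}, $\|\nabla\Phi\|_{L^2(|y|<7W)}\le C\e^{1/40}$.

Above the rectangle $\Sigma=\{2W<x<3W,\ |y_2|<W\}$ we have $|\hm|\ge c\e^2$ throughout the slab. The area of $\Sigma$ is comparable to $\e^{-2}$. So \eqref{main} shows that the mean of $\Phi^2$ over $\Sigma$ is at most $C\e^{1/20}$.

By the Poincar\'e inequality in the plane, the means of $\Phi$ over two concentric discs of comparable radii differ by at most $C\|\nabla\Phi\|_{L^2}$. The same holds for $\Sigma$ and the disc $\{|y-y_0|<6W\}$, which contains it. A chain of $O(|\ln\e|)$ discs then yields
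\begin{equation}\label{Phi}
\Big|\int_{|y-y_0|<1}\Phi\,dy\Big|\le C\e^{1/40}|\ln\e|=o(1).
\end{equation}

\emph{Step 2: the decomposition.} In the slab, $F=-\sa j-\curl\hs$. By Lemma~\ref{lem_reg}, $F$ is bounded in $L^{7/2}(\mathcal C)$. By \eqref{below}, it tends to zero in $L^2(\mathcal C)$, and hence in $L^{10/3}(\mathcal C)$.

On a bounded convex domain, every divergence free field $F\in L^p$, $1<p<\infty$, is the curl of a field $\rho$ satisfying $|\rho(z)|\le C\int|F(z')||z-z'|^{-2}dz'$. This is the estimate for the averaged Poincar\'e operator \cite[Section~4]{IL}. Since $10/3>3$, we obtain $\|\rho\|_{L^\infty(\mathcal C)}=o(1)$. The field $\omega-\rho$ is bounded and curl free, so it is the gradient of a Lipschitz function $\varphi$.

For $t<0$ we have $\nabla\varphi=-\rho$. Thus $y\mapsto\varphi(y,0)$ has Lipschitz constant $o(1)$. We subtract this function from $\varphi$ and add its gradient to $\rho$. Then $\varphi(y,0)=0$ and $\rho$ is still $o(1)$. As $|\omega|\le2+o(1)$, the function $\varphi$ is $3$-Lipschitz.

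\emph{Step 3: the value at $t_0$.} By \eqref{below}, $\nabla\varphi\to0$ in $L^2(\mathcal C\cap\{t>t_0\})$. Being uniformly Lipschitz, $\varphi$ is uniformly within $o(1)$ of a constant on this set. For almost every $y$,
\[
\Phi(y)=\int_0^{t_0+t_1}\zeta\,(\partial_t\varphi+\rho_3)\,dt=\frac1{t_1}\int_{t_0}^{t_0+t_1}\varphi(y,t)\,dt+o(1).
\]
By \eqref{Phi}, the constant is $o(1)$.
\end{proof}

\begin{proof}[Proof of part {\rm(i)} of Theorems~\ref{thm_body} and~\ref{thm_shell}]
We may assume $\eta<t_0/2$. Let $y_0=(x_0,0)$ with $|x_0|\le(1-\eta)W$. We show that, for small $\beta$,
\begin{equation}\label{goal}
\mu=0\quad\text{a.e. in }\mathcal O=\{|y-y_0|<1,\ 0<t<t_0-\eta\}.
\end{equation}
If $D<\infty$, the same argument applies from the face $t=D$. The $x$-axis of the chart is the geodesic normal to $\Gamma$ at $p$. So, as $p$ and $x_0$ vary, these sets cover $\mB_\beta(1-\eta)$.

We have $s_0(t)\ge c(t_0-t)$ on $(0,t_0)$. Also $1-\lambda^2$ is bounded below, in terms of $\eta$, on $\{|x|\le(1-\eta/2)W\}$. By \eqref{slack}, there is $c_1\in(0,1)$, depending on $\eta$, such that on this set
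\[
1-|\hs|\ge c_1(t_0-t)^2-C\e\qquad\text{for }0<t<t_0 .
\]
Define the constants
\[
a_0=\frac{c_1\eta^3}{32},\qquad a_1=\frac{c_1a_0^2}{64},\qquad R=2+\frac{3t_0+1}{a_1},
\]
which do not depend on $\beta$. Apply Lemma~\ref{lem_pot} with this $R$. In $\mathcal C_0=\mathcal C\cap\{0<t<t_0\}$ we obtain
\begin{equation}\label{phismall}
|\varphi|\le3(t_0-t)+o(1).
\end{equation}
Moreover $\sigma\cdot\mu=|\mu|_g=(1+o(1))|\mu|$, and so, almost everywhere in $\mathcal C_0$,
\begin{equation}\label{increase}
\mu\cdot\nabla\varphi=\mu\cdot(\sigma-\hs-\rho)\ge\big(c_1(t_0-t)^2-o(1)\big)|\mu| .
\end{equation}

Let $\Pi_1(t)$ equal $0$ for $t\le t_0-\eta$, equal $a_0$ for $t\ge t_0-\eta/2$, and be affine in between. Our barrier is
\[
\Pi=\Pi_1(t)+a_1(|y-y_0|-1)_+ ,
\]
and we set $u_\pm=(\pm\varphi-\Pi)_+$ in $\mathcal C_0$. These functions vanish for $t=0$. By \eqref{phismall}, for small $\beta$ they also vanish when $|y-y_0|\ge R-1$ and when $t_0-t\le a_0/4$. Since $\mu$ is integrable and divergence free,
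\begin{equation}\label{divfree}
\int_{\mathcal C_0}\mu\cdot\nabla u_\pm=0 .
\end{equation}
Indeed, this holds for the compactly supported Lipschitz functions $(u_\pm-\tau)_+$, and we let $\tau\downarrow0$.

On $\{u_\pm>0\}$ we have $t_0-t>a_0/4$. By the choice of $a_0$ and $a_1$, both $|\Pi_1'|$ and $a_1$ are at most $\frac14c_1(t_0-t)^2$ there. Hence \eqref{increase} gives
\[
\pm\,\mu\cdot\nabla u_\pm\ge\Big(\frac{c_1a_0^2}{32}-o(1)\Big)|\mu|\qquad\text{a.e. on }\{u_\pm>0\}.
\]
By \eqref{divfree}, for small $\beta$ we have $\mu=0$ a.e. on $\{u_\pm>0\}$. As $\Pi=0$ in $\mathcal O$, this means that $\mu=0$ a.e. on $\mathcal O\cap\{\varphi\ne0\}$. On $\mathcal O\cap\{\varphi=0\}$ we have $\nabla\varphi=0$ a.e., and \eqref{increase} gives $\mu=0$ there too. This proves \eqref{goal}.
\end{proof}

\subsection{Vortices outside the belt}

\begin{proof}[Proof of part {\rm(ii)} of Theorems~\ref{thm_body} and~\ref{thm_shell}]
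Suppose that $\mu=0$ in the $\eta$-cell centered at $z\notin\mB_\beta(1)$. For any comparison pair and any smooth $\xi$ compactly supported in the cell,
\begin{equation}\label{test}
\Big|\int\hm\cdot\xi\Big|=\Big|\int(\hv-v)\cdot\curl\xi\Big|\le\|v-\hv\|_{L^2(\supp\xi)}\|\curl\xi\|_{L^2}.
\end{equation}
We reach a contradiction in each of three cases. We choose $R$ large depending on $\eta$, then $K$ large depending on $\eta$ and $R$, and finally $\beta$ small.

\medskip\noindent
\textbf{Case 1:} $\dist(z,\partial\Omega)\ge R\beta^{1/2}$. For large $R$ this occurs only for bodies. Rescale as in Section~\ref{ss_coord}, but in Euclidean coordinates $X$ centered at $z$, with $H(z)$ in place of $H(p)$. The sample contains a ball $\{|X|<R'\}$ with $R'=cR$, and the cell contains $\{|X|<c\eta\}$.

Let $\hs=H(z)/|H(z)|$, and let $\hv=A_0$ be a linear field with $\curl A_0=\hs$. Then $G=0$, $r=0$ and $|\hm|=1$. In a suitable gauge, $|A-A_0|\le C_R\e^3$ in the ball. Lemma~\ref{lem_comp} holds in the ball with $g=\mathrm{Id}$. We use it with $\chi=(\exp(-|X|/20)-\exp(-R'/20))_+$ and absorb the gradient term as in Corollary~\ref{cor_comp}. This gives
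\[
\int_{|X|<c\eta}|v-\hv|^2\le CR'^3\exp(-R'/10)+o(1).
\]
For large $R$ this contradicts \eqref{test}, with $\xi$ equal to $\hs$ times a fixed bump function.

\medskip\noindent
\textbf{Case 2:} $\dist(z,\partial\Omega)<R\beta^{1/2}$, and the foot of $z$ is at distance at least $K\beta^{1/3}$ from $\Gamma$. We use the chart at this foot, and $A_0$ as in \eqref{A0gen}. By \eqref{nondeg}, $|b_n|\ge cK\e^2$. We need a solution of
\[
S''=\frac{|b_n|S}{\sqrt{1-S^2}}-b_t,\qquad0\le S\le b_t,
\]
vanishing at the finite endpoints of $(0,D)$. If $D<\infty$, it exists because $0$ is a subsolution and $b_t<1$ is a supersolution. If $D=\infty$, write $b_t=\sin\vartheta_0$ and $|b_n|=\cos\vartheta_0$ with $0\le\vartheta_0<\pi/2$. Take $S=\sin\vartheta$, where
\[
\vartheta'\cos\vartheta=2\sin\frac{\vartheta_0-\vartheta}{2},\qquad\vartheta(0)=0 .
\]
We have $\cos\vartheta\le|b_n|+(\vartheta_0-\vartheta)$. So $\vartheta'\ge\frac14$ as long as $\vartheta_0-\vartheta\ge|b_n|$. It follows that $\cos\vartheta\le2|b_n|$ for $t\ge2\pi$.

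Now set
\[
\hv=A_0+(S'e,0),\qquad\hs=\big\la Se,\ \sign(b_n)\sqrt{1-S^2}\big\ra .
\]
Then $r=0$ and $\hm=|b_n|(1-S^2)^{-1/2}\hs$. Thus $G=0$, $|\hm|\le1$ and $\hm_3=b_n$. If $D=\infty$, then $|\hm|\ge\frac12$ for $t\ge T:=2\pi$. Corollary~\ref{cor_comp} with $\ell=\e^{-1}$, together with \eqref{A0gen}, gives
\[
\int\chi^2|v-\hv|^2\le C\e^6\ell^6+C\le C,
\]
with $C$ independent of $K$.

The cell contains the support of $\xi=\phi(\e y,t)e_3$, where $\phi\ge0$ is a translate of a bump function depending only on $\eta$. The curl of $\xi$ involves only $y$-derivatives, so $\|\curl\xi\|_{L^2}\le C_\eta$. Also $\chi$ is bounded below on $\supp\xi$ in terms of $R$. Hence \eqref{test} gives $|b_n|\e^{-2}\le C_{\eta,R}$. This is false for large $K$.

\medskip\noindent
\textbf{Case 3:} $\dist(z,\partial\Omega)<R\beta^{1/2}$, and the foot of $z$ is within $K\beta^{1/3}$ of $\Gamma$. In the chart at the nearest point $p\in\Gamma$ we have $z=(x_*,0,t_*)$. We use the pair of Section~\ref{ss_pair}. By Proposition~\ref{prop_main}, $\|v-\hv\|_{L^2}=o(1)$ on the cell. Since $z\notin\mB_\beta(1)$, either $t_*\in J$, or $t_*\in I$ and $|x_*|\ge W$.

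If $t_*\in J$, the cell contains a ball of radius $c_\eta$ on which $t\in J$. Let $\xi$ be $\la e,0\ra$ times a bump function in this ball. By \eqref{mu3}, the left side of \eqref{test} is bounded below, while the right side is $o(1)$.

In the other case, the cell contains a box of size $c_\eta\e^{-1}\times c_\eta\e^{-1}\times c_\eta$ on which $t\in I$ and $|x|>W$. By \eqref{mu2}, $\hm_3$ has constant sign and $|\hm_3|\ge c\e^2$ in this box. With $\xi=\phi(\e y,t)e_3$ supported in the box, the left side of \eqref{test} is again bounded below and the right side is $o(1)$.
\end{proof}

\section{Intermediate regimes}\label{s_interm}

The estimate \eqref{main} also determines how the vortices are distributed around the belt. Note that $\gamma_0=\gamma/\e^3$ and $W_0=\e W$ do not depend on $\beta$.

\begin{prop}\label{prop_limit}
In the chart at $p\in\Gamma$, as $\beta\to0$, we have in the sense of distributions
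\begin{align*}
\mu&\to\one_J(t)\,\la e,0\ra&&\text{in }\R^2\times(0,D),\\
\e^{-2}\mu_3(y/\e,t)&\to\gamma_0\,y_1\one_{|y_1|>W_0}&&\text{in }\R^2\times I .
\end{align*}
\end{prop}

\begin{proof}
By \eqref{mu1}--\eqref{mu3}, both statements hold for $\hm$. Let $\xi$ be a fixed test field, or $\xi=\phi(\e y,t)e_3$ with $\phi$ a fixed test function. In both cases $\curl\xi$ is bounded in $L^2$. So $\int(\mu-\hm)\cdot\xi=\int(v-\hv)\cdot\curl\xi\to0$ by \eqref{main}.
\end{proof}

Thus, in the range of depths $J$, vortex lines run parallel to the surface with the density of the applied field. In the range $I$, they cross the layer with the density of its normal component, except in the belt.

For a constant field of unit length we have $m^2=hd^2/(4\ln\kappa)$, and Theorem~\ref{thm_shell} describes the following regimes.

\begin{itemize}
\item As $m\to0$, $\Theta\to1$ and $w^3\sim3\beta/(2k)$. This is the half-width obtained from the obstacle problem of \cite{CL} for a straight curve $\Gamma$, namely $V''=kx$ where $|V|<\beta/2$.
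\item For $0<m<1$, the belt fills the thickness of the shell. Its width does not depend on $\alpha$, and $\Theta$ decreases strictly from $1$ to $(2\sqrt2-1)/3$. The constant of the surface model is therefore already incorrect in this range.
\item When $hd^2$ passes $4\ln\kappa$, the belt splits in two. To leading order, this is Abrikosov's lower critical field for a flat film in a parallel field \cite{Abrikosov}. The two expressions in \eqref{Thetashell} agree at $m=1$.
\item For $m>1$, the width depends on $\alpha$. The currents along the field in the two layers are coupled through the vortex lines between them, which produces the hyperbolic tangent. As $m\to\infty$ the layers decouple, and \eqref{Thetashell} tends to \eqref{Thetabulk}.
\end{itemize}

\appendix

\section{The mean field approximation}\label{a_mf}

We use the following consequence of \cite[Proposition~1]{BJOS2}, which rests on \cite{BJOS1}. Let $\Omega$ be bounded with $C^1$ boundary, and let $(\psi_\kappa,A_\kappa)$ minimize $G_\kappa$ for the applied field $(\ln\kappa)H_0$. Then, along subsequences and in the sense of distributions,
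\[
\frac1{\ln\kappa}\curl\big(\operatorname{Im}(\bar\psi_\kappa(\nabla-iA_\kappa)\psi_\kappa)+A_\kappa\big)\to\curl v_*,
\]
where $(v_*,A_*)$ minimizes
\[
|\curl v|(\Omega)+\int_\Omega|v-A|^2+\int_{\R^3}|\curl A-H_0|^2 .
\]

\begin{proof}[Proof of Corollary~\ref{cor_GL}]
For fixed $\beta$ the domain is fixed, also in case (S). Take $H_0=H/\beta$. Then $(\beta v_*,\beta A_*)$ minimizes $E_\beta$. So the vorticity divided by $h=\ln\kappa/\beta$ converges to $\mu_\beta$. Since $\mu_\beta$ is unique, no subsequence is needed. The conclusion follows from Theorems~\ref{thm_body} and~\ref{thm_shell}.
\end{proof}

\section{Proof of Lemma~\ref{lem_reg}}\label{a_reg}

In this appendix $\mu$ is only known to be a finite measure. We work in a box of fixed small size, intersected with the slab and meeting at most one face, say $t=0$. On this box $g$ is uniformly positive and bounded in $C^3$.

By \eqref{self}, the rescaled $A-A_{ex}$ is $O(\e^3)$, and its gradient has $L^2$ norm at most $C\beta L^{-3/2}\le C$ on the box. After subtracting a gradient from $v$ and $A$, we may therefore assume that $A$ is bounded in $H^1$ of the box. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2$ with weight $\sa$. By minimality and convexity, every competitor $\tilde v$ in \eqref{local} satisfies
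\begin{equation}\label{strong}
\mathcal E(\tilde v)-\mathcal E(v)\ge\tfrac12\|\tilde v-v\|^2 .
\end{equation}

\emph{Step 1: energy bound.} Let $0\le\chi\le1$ be a cutoff function. The curl of $v-\chi^2j$ is $(1-\chi^2)\mu+\chi^2\curl A-2\chi\nabla\chi\times j$. Comparison with this field gives
\[
\int\chi^2|j|^2+\int\chi^2\,d|\mu|\le C\int\chi^2|\curl A|+C\int\chi|\nabla\chi||j| .
\]
Hence the $L^2$ norms of $j$ and $v$, and the mass of $\mu$, are locally bounded by a uniform constant.

\emph{Step 2: tangential translations.} Let $\phi\ge0$ be a smooth cutoff function, equal to $1$ on a smaller box. Let $i\in\{1,2\}$; we also allow $i=3$ if $\supp\phi$ does not meet the boundary. Let $T_\tau$ be the pullback of $1$-forms by the flow of $\phi e_i$ at time $\tau$. This flow preserves the slab and is the identity outside $\supp\phi$.

On $\supp\phi$, write $\mathcal E(v)=\mathcal Q(v)-(A,v)+\text{const}$, where $\mathcal Q(v)=\frac12\|v\|^2+\int|\curl v|_g$. By a change of variables, $\mathcal Q(T_\tau v)$ is the same functional of $v$, computed with a metric that depends smoothly on $\tau$. Step~1 then gives
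\[
\mathcal Q(T_\tau v)+\mathcal Q(T_{-\tau}v)-2\mathcal Q(v)\le C\tau^2 .
\]
For the linear term we use $T_\tau+T_{-\tau}-2=-(T_{-\tau}-1)(T_\tau-1)$. The adjoint of $T_{-\tau}$ is composition with the flow, followed by multiplication by a matrix $\mathrm{Id}+O(\tau)$. So $\|(T_{-\tau}-1)^*A\|\le C|\tau|\,\|A\|_{H^1}$. Adding \eqref{strong} for $T_\tau v$ and $T_{-\tau}v$, we find
\[
\tfrac12\|T_\tau v-v\|^2\le C\tau^2+C|\tau|\,\|T_\tau v-v\| .
\]
Therefore $\|T_\tau v-v\|\le C|\tau|$. The same argument in Euclidean coordinates, around any interior point, shows that $v\in H^1_{loc}(\Omega)$. This was used in Lemma~\ref{lem_dual}.

\emph{Step 3: normal translations.} If $\supp\phi$ meets $t=0$, we use the flow of $\phi e_3$ for $\tau>0$. It maps the slab into itself, so $T_\tau v$ is a competitor. On $\supp\phi$, the mass of $\curl T_\tau v$ is at most $1+C\tau$ times that of $\mu$. Also
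\[
\|T_\tau v-A\|\le\|T_\tau j\|+\|T_\tau A-A\|\le(1+C\tau)\|j\|+C\tau .
\]
Hence $\mathcal E(T_\tau v)\le\mathcal E(v)+C\tau$, and \eqref{strong} gives $\|T_\tau v-v\|\le C\tau^{1/2}$.

\emph{Step 4: integrability.} Where $\phi=1$, the operators $T_\tau$ are translations for small $\tau$. For small $s>0$, let $v_s(X)$ be the mean of $v$ over $X+(0,s)^2\times(0,s^2)$. Steps 2 and 3 give $\|v_s-v\|_{L^2}\le Cs$ on a smaller box.

The averaging set has volume $s^4$. By Young's inequality, averaging maps $L^2$ to $L^{7/2}$ with norm at most $s^{-4(1/2-2/7)}=s^{-6/7}$. Since
\[
v_s-v_{s/2}=(v-v_{s/2})_s-(v-v_s)_{s/2},
\]
we get $\|v_s-v_{s/2}\|_{L^{7/2}}\le Cs^{1/7}$. Summing over dyadic $s$ bounds $v$ in $L^{7/2}$. Finally $A$ is bounded in $L^6$, so $j=v-A$ is bounded in $L^{7/2}$. A bounded number of such boxes covers $Q$. \qed

\begin{thebibliography}{99}

\bibitem{Abrikosov} A.~A. Abrikosov, On the lower critical field of thin layers of superconductors of the second group, \emph{Sov. Phys. JETP} 19 (1964), 988--991.

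\bibitem{ABG} S.~Alama, L.~Bronsard and B.~Galv\~ao-Sousa, Singular limits for thin film superconductors in strong magnetic fields, arXiv:1209.3696.

\bibitem{ABM} S.~Alama, L.~Bronsard and J.~A. Montero, On the Ginzburg--Landau model of a superconducting ball in a uniform field, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 23 (2006), 237--267.

\bibitem{AJNO} P.~Athavale, R.~L. Jerrard, M.~Novaga and G.~Orlandi, Weighted TV minimization and applications to vortex density models, arXiv:1509.03713.

\bibitem{BJOS1} S.~Baldo, R.~L. Jerrard, G.~Orlandi and H.~M. Soner, Convergence of Ginzburg--Landau functionals in three-dimensional superconductivity, \emph{Arch. Ration. Mech. Anal.} 205 (2012), 699--752.

\bibitem{BJOS2} S.~Baldo, R.~L. Jerrard, G.~Orlandi and H.~M. Soner, Vortex density models for superconductivity and superfluidity, \emph{Comm. Math. Phys.} 318 (2013), 131--171; arXiv:1112.0293.

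\bibitem{Chapman} S.~J. Chapman, A mean-field model of superconducting vortices in three dimensions, \emph{SIAM J. Appl. Math.} 55 (1995), 1259--1274.

\bibitem{CL} A.~Contreras and X.~Lamy, Persistence of superconductivity in thin shells beyond $H_{c1}$, arXiv:1411.1078.

\bibitem{CP} A.~Contreras and G.~Peng, First critical field of highly anisotropic three-dimensional superconductors via a vortex density model, arXiv:1901.01809.

\bibitem{CS} A.~Contreras and P.~Sternberg, Gamma-convergence and the emergence of vortices for Ginzburg--Landau on thin shells and manifolds, \emph{Calc. Var. Partial Differential Equations} 38 (2010), 243--274.

\bibitem{IL} T.~Iwaniec and A.~Lutoborski, Integral estimates for null Lagrangians, \emph{Arch. Ration. Mech. Anal.} 125 (1993), 25--79.

\bibitem{MS} P.~Mathieu and Y.~Simon, Phenomenological theory of vortex motion in type-II superconductors, \emph{Europhys. Lett.} 5 (1988), 67--72.

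\bibitem{Roman} C.~Rom\'an, On the first critical field in the three dimensional Ginzburg--Landau model of superconductivity, \emph{Comm. Math. Phys.} 367 (2019), 317--349.

\bibitem{RSS} C.~Rom\'an, E.~Sandier and S.~Serfaty, Bounded vorticity for the 3D Ginzburg--Landau model and an isoflux problem, arXiv:2110.06858.

\bibitem{SS} E.~Sandier and S.~Serfaty, A rigorous derivation of a free-boundary problem arising in superconductivity, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 33 (2000), 561--592.

\bibitem{Savare} G.~Savar\'e, Regularity results for elliptic equations in Lipschitz domains, \emph{J. Funct. Anal.} 152 (1998), 176--201.

\bibitem{Tempere} J.~Tempere et al., Co-existence of the Meissner and vortex-state on a superconducting spherical shell, arXiv:0903.2800.

\end{thebibliography}

\end{document}
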